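\documentclass[onecolumn,10pt]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheoremstyle{mythm}{3pt}{3pt}{}{16pt}{\bfseries}{:}{.5em}{}
\theoremstyle{mythm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{construction}{Construction}
\renewcommand{\theconstruction}{\Alph{construction}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\oF}{\overline{F}}
\newcommand{\oK}{\overline{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{Rank}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{On Explicit Subspace Designs with Near-Optimal Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Subspace designs in $\F_q^m$ whose members have codimension at most
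$\eps m$ are considered. A random design that withstands all
$s$-dimensional subspaces has $q^{\Omega(\eps m)}$ members, whereas the
explicit designs of Guruswami and Kopparty have $q^{\Omega(\eps m/s)}$.
This gap is closed for every fixed $s$. For all $\delta<\eps$, every $q$,
and all large $m$, explicit strong designs are constructed with
$q^{\delta m}$ members and total intersection at most
$\lfloor s/(\eps-\delta)\rfloor$, which is exactly the value given by the
probabilistic method. A second construction reaches the same size for
much larger $s$, with an intersection bound that depends only on $s$ and
$\eps-\delta$.
\end{abstract}

\section{Introduction}

Many algebraic list decoders do not produce a short list directly. They
confine each block of the message to a translate of some unknown
low-dimensional subspace $W$, and the number of candidates then grows
exponentially with the number of blocks. A remedy is to draw the $i$th
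block from a large subspace $H_i$, where the subspaces are chosen so that
no $W$ can meet many of them. Such families were introduced in
\cite{GX13} under the name of subspace designs. A family of subspaces of
$\F_q^m$ is an $(s,A)$-strong subspace design if
$\sum_i\dim(W\cap H_i)\leq A$ for every subspace $W$ of dimension at most
$s$.

Subspace designs have since been applied to rank-metric codes \cite{GWX},
to rank condensers and dimension expanders \cite{FG,GRX}, and to the
transfer of local properties from random codes to explicit ones
\cite{BCDZ}. One would like the members to be large, say of codimension at
most $\eps m$, the bound $A$ to be small, and the number of members to be
large. This paper is concerned with the number of members.

Two kinds of results are known. The first kind is existential. A random
family of $q^{\Omega(\eps m)}$ subspaces of codimension $\eps m$ is an
$(s,O(s/\eps))$-strong design \cite{GX13,GK}. More precisely, for fixed
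$s$ and $\delta<\eps$ the union bound allows $q^{\delta m}$ members with
$A=\lfloor s/(\eps-\delta)\rfloor$. For fixed $A$, no exponent
$\delta>\eps$ is possible.

The second kind is constructive. Guruswami and Kopparty \cite{GK} used
folded Reed--Solomon codes and multiplicity codes to build explicit designs
with $A=O(s/\eps)$ and $q^{\Omega(\eps m/s)}$ members when $q>m$. Designs
over smaller fields were obtained from function fields in
\cite{GXY,GRSZ,CDG} and from expander graphs in \cite{GGH}. The factor $s$
lost in the exponent comes from the Wronskian argument of \cite{GK}, which
spends at least $s$ linear conditions on each field symbol of the index of
a member. The loss is singled out in \cite[Section~10]{GX22} as a
shortcoming of the explicit construction compared with the random one. To
the best of our knowledge it has not been removed, even in the regime of
constant $s$ and $\eps$ that arises in list decoding.

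More is known for subspace-evasive sets, which correspond to
one-dimensional members. Exponentially large explicit sets were given in
\cite{DL,BS} with an intersection bound exponential in $s$. Very recently,
the bound was brought within a logarithmic factor of the probabilistic one
for constant parameters \cite{BCC}. A design is a stronger object, since
every choice of one nonzero vector from each member must be evasive.

The main contribution of this paper is an explicit construction that
matches the probabilistic one. For every fixed $s$ and $0<\delta<\eps<1$,
every prime power $q$, and all large $m$, we obtain an
$(s,\lfloor s/(\eps-\delta)\rfloor)$-strong design with $q^{\delta m}$
members of codimension at most $\eps m$ (Corollary~\ref{cor_fixed}). Any
requested member is computed deterministically in polynomial time. With an
arbitrarily small loss in the constant, $s$ may grow as
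$(\log m)^{1/10}$ (Theorem~\ref{thm_main}). For larger $s$ we prove less.
A second construction, given by a closed formula, still has $q^{\delta m}$
members for $s$ up to order $m/\log m$, but its intersection bound is
exponential in $s\log s$ (Corollary~\ref{cor_all_s}).

The method is to regard $\F_q^m$ as a space of bounded dimension over a
large extension field $K$. In bounded dimension, a generic polynomial
family of subspaces has the optimal parameters, and $K$ is large enough to
contain an explicit substitute for a generic point. A descent lemma then
transfers the intersection bound from $K$-subspaces to $\F_q$-subspaces
without loss. Several ingredients are borrowed. Extension fields are used
for related purposes in \cite{GK,BS}. Counting parameters for a generic
polynomial family is the idea behind random algebraic constructions
\cite{BBK,ST}. The generic point is made explicit by Kronecker's classical
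substitution, and the descent lemma is a filtration argument of the kind
used for semistability. The second construction adapts the pole-order
argument of Dvir and Lovett \cite{DL}.

The rest of the paper is arranged as follows.
Section~\ref{sec-preliminaries} collects definitions and known results.
Section~\ref{sec-bound} gives the bounds against which the constructions
are measured, together with the descent lemma.
Section~\ref{sec-construction} contains the constructions, and
Section~\ref{sec-conclusion} describes what remains open.

\section{Preliminaries}\label{sec-preliminaries}

We write $[n]=\{1,\dots,n\}$. For a field $K$, the algebraic closure is
$\oK$, and $K[X]_{<D}$ is the space of polynomials of degree less than
$D$. We use the convention $0^0=1$.

\begin{definition}[\cite{GX13,GK}]\label{def_design}
Let $\cH=(H_x)_{x\in I}$ be a family of subspaces of $K^m$.
\begin{itemize}
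\item $\cH$ is an \emph{$(s,A)$-weak design} if every subspace $W$ with
$\dim W\leq s$ satisfies $W\cap H_x\neq 0$ for at most $A$ indices $x$.
\item $\cH$ is an \emph{$(s,A)$-strong design} if every such $W$ satisfies
$\sum_{x\in I}\dim(W\cap H_x)\leq A$.
\end{itemize}
The \emph{size} of $\cH$ is $|I|$.
\end{definition}

An $(s,A)$-strong design is $(s,A)$-weak, and an $(s,A)$-weak design is
$(s,sA)$-strong. Members are counted with multiplicity. In either kind of
design a nonzero subspace occurs at most $A$ times. We also need a version
in which the bound is proportional to the dimension.

\begin{definition}\label{def_uniform}
For a real number $c>0$, the family $\cH$ is \emph{$(s,c)$-uniform} if
\[
\sum_{x\in I}\dim(W\cap H_x)\leq c\dim W
\qquad\text{whenever }\dim W\leq s.
\]
\end{definition}

An $(s,c)$-uniform family is an $(s,\lfloor cs\rfloor)$-strong design.

A family of subspaces of $\F_q^m$ is called \emph{explicit} if a
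deterministic algorithm, given the index $x$, outputs a basis of $H_x$ in
time polynomial in $m$, $\log q$, and the characteristic $p$. The
dependence on $p$ enters only through the construction of extension
fields.

\begin{lemma}[\cite{Shoup}]\label{lemma_shoup}
Given $\F_q$ and $d$, an irreducible polynomial of degree $d$ over $\F_q$
can be found deterministically in time polynomial in $d$, $\log q$, and
$p$.
\end{lemma}

The \emph{degree} of an affine variety over an algebraically closed field
is the sum of the degrees of its irreducible components, of all
dimensions. In particular, it bounds the number of components. We use the
following standard facts.

\begin{lemma}[\cite{Heintz}]\label{lemma_bezout}
Over an algebraically closed field, the following hold.
\begin{itemize}
\item[(a)] The common zero set of $h$ polynomials of degree at most $b$,
where $b\geq 1$, has degree at most $b^h$.
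\item[(b)] The closure of the image of an irreducible variety $Y$ under a
linear map has degree at most $\deg Y$.
\item[(c)] An irreducible variety $Y$ that is a proper subset of affine
space lies in the zero set of a nonzero polynomial of degree at most
$\deg Y$.
\end{itemize}
\end{lemma}

\section{Bounds on the Size of Subspace Designs}\label{sec-bound}

This section records what can be expected of a design. The first lemma is
elementary. Its first part is the counting argument used in \cite{LPVW}
for the case $s=k+1$.

\begin{lemma}\label{lemma_upper}
Let $\cH$ be an $(s,A)$-weak design of size $M$ in $\F_q^m$ whose members
have codimension at most $t$, where $1\leq s\leq t<m$.
\begin{itemize}
\item[(a)] $M\leq 2Aq^{t-s+1}$.
\item[(b)] If $u=\lfloor (m-1)/t\rfloor$ and $M\geq su$, then $A\geq su$.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), put $k=m-t$ and fix a subspace $W_0$ of dimension $s-1$. Suppose
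that $a\leq A$ members meet $W_0$ nontrivially. Each of the other $M-a$
members has an image of dimension at least $k$ in $\F_q^m/W_0$. A nonzero
vector of the quotient lies in at most $A-a$ of these images. Hence
\[
M\leq a+(A-a)\frac{q^{m-s+1}-1}{q^k-1}
\leq A\,\frac{q^{m-s+1}-1}{q^k-1}\leq 2Aq^{t-s+1}.
\]

For (b), note that any $u$ members share a nonzero vector. Choose such a
vector for each of $s$ disjoint groups of $u$ members. The span of these
$s$ vectors meets $su$ members.
\end{proof}

For $t\leq\eps m$ and fixed $A$, the size is therefore at most
$O(q^{\eps m})$. For $\eps\leq 1/2$, a large design also has
$A\geq s/(2\eps)$. The next lemma is the probabilistic bound of
\cite{GX13,GK}, with the constants kept. It serves only as a benchmark.

\begin{lemma}\label{lemma_random}
Fix $s\geq1$ and $0<\delta<\eps<1$. For all large $m$ and every $q$, there
exists an $(s,\lfloor s/(\eps-\delta)\rfloor)$-strong design in $\F_q^m$
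of size at least $q^{\delta m}$ whose members have codimension at most
$\eps m$.
\end{lemma}

The last lemma of this section lets us work over an extension field. Simply
replacing an $\F_q$-subspace $W$ by its $K$-span is not enough for strong
designs, because vectors of $W\cap H_x$ that are independent over $\F_q$
may become dependent over $K$. That argument loses a factor of $s$, which
the lemma avoids.

\begin{lemma}\label{lemma_descent}
Let $K$ be a finite extension of $\F_q$, and let $(H_x)_{x\in I}$ be a
finite $(s,c)$-uniform family of $K$-subspaces of $K^N$. Then the same
family, regarded as a family of $\F_q$-subspaces, is $(s,c)$-uniform over
$\F_q$.
\end{lemma}

Lemmas \ref{lemma_random} and \ref{lemma_descent} are proved in the
Appendix.

\section{Explicit Subspace Designs with Near-Optimal Size}
\label{sec-construction}

We first construct designs of bounded dimension over fields of large
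degree. We then deduce designs in $\F_q^m$ for every $q$. The last
subsection treats large $s$.

\subsection{A general construction}

Throughout this subsection, $N,T,D,s$ are positive integers with
$D+s<T<N$, and
\begin{equation}\label{eqn_parameters}
\begin{gathered}
c=\frac{N}{T-D-s},\qquad L=\lfloor cs\rfloor+1,\qquad
R=(D-1)\binom{L}{2}+1,\\
n=TNRL,\qquad \Delta=s\,2^L(L+2)^{TL}.
\end{gathered}
\end{equation}

\begin{construction}\label{cons_A}
Let $F$ be a finite field with at least $R$ elements, and let
$K=F(\theta)$ be an extension of degree $d\geq(\Delta+1)^n$. A subspace
$H_x\subseteq K^N$ is assigned to each $x\in K[X]_{<D}$ in three steps.

\paragraph{Step 1 -- Evaluation points}
Choose $\Omega\subseteq F$ with $|\Omega|=R$. Let
$z=(Z_{\alpha,j})_{\alpha\in\Omega,\,0\leq j<L}$ be a tuple of
$T\times N$ matrices, and list its $n$ entries in any order as
$z_1,\dots,z_n$. For a polynomial $x$ of degree less than $D$, define the
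$T\times N$ matrix
\begin{equation}\label{eqn_P}
P_z(x)=\sum_{\alpha\in\Omega}\ \sum_{j=0}^{L-1}x(\alpha)^j\,Z_{\alpha,j}.
\end{equation}

\paragraph{Step 2 -- Coefficients}
Let $z^*\in K^n$ be given by $z_i^*=\theta^{(\Delta+1)^{i-1}}$ for
$i\in[n]$.

\paragraph{Step 3 -- Subspaces}
Set $H_x=\{w\in K^N ~:~ P_{z^*}(x)w=0\}$.
\end{construction}

To analyze the construction, we let $z$ range over $\oF^n$ and $x$ over
$\oF[X]_{<D}$. The first step shows that the matrices attached to any $L$
indices can be prescribed independently.

\begin{lemma}\label{lemma_interpolation}
Let $x_1,\dots,x_g\in\oF[X]_{<D}$ be distinct, with $g\leq L$. Then the
linear map $z\mapsto(P_z(x_1),\dots,P_z(x_g))$ from $\oF^n$ to
$(\oF^{T\times N})^g$ is surjective.
\end{lemma}
\begin{proof}
The polynomial $\prod_{i<i'}(x_i-x_{i'})$ is nonzero and has degree at most
$(D-1)\binom{L}{2}<R$. So for some $\alpha\in\Omega$ the values
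$x_1(\alpha),\dots,x_g(\alpha)$ are distinct. Set $Z_{\beta,j}=0$ for all
$\beta\neq\alpha$. Each entry of $P_z(x_i)$ is then the value at
$x_i(\alpha)$ of a polynomial of degree less than $L$, and these $TN$
polynomials can be chosen freely. Lagrange interpolation finishes the
proof.
\end{proof}

Call $z\in\oF^n$ \emph{bad} if some subspace $U\subseteq\oF^N$ with
$\dim U\leq s$ satisfies
\begin{equation}\label{eqn_bad}
\sum_{x\in\oF[X]_{<D}}\dim\bigl(U\cap\ker P_z(x)\bigr)>c\dim U,
\end{equation}
where the sum may be infinite.

\begin{lemma}\label{lemma_bad}
There is a nonzero polynomial $G\in F[z_1,\dots,z_n]$ of degree at most
$\Delta$ that vanishes at every bad point.
\end{lemma}
\begin{proof}
A \emph{type} is a pair $(r,\mu)$, where $r\in[s]$ and
$\mu=(\mu_1,\dots,\mu_g)$ is a sequence of positive integers with sum
$\ell=\lfloor cr\rfloor+1$. Note that $g\leq\ell\leq L$, so there are at
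most $s2^L$ types. For each type, let $Y_{r,\mu}$ be the set of tuples
\[
(z,B,x_1,\dots,x_g,V_1,\dots,V_g),\qquad
z\in\oF^n,\quad B\in\oF^{N\times r},\quad x_i\in\oF[X]_{<D},\quad
V_i\in\oF^{r\times\mu_i},
\]
that satisfy the open conditions
\begin{equation}\label{eqn_open}
x_1,\dots,x_g\text{ are distinct},\qquad
\rank(BV_i)=\mu_i\quad\text{for } i\in[g],
\end{equation}
and the equations
\begin{equation}\label{eqn_closed}
P_z(x_i)BV_i=0\quad\text{for } i\in[g].
\end{equation}
Let $\pi$ be the projection onto $z$, and let $\cB$ be the union of the
sets $\pi(Y_{r,\mu})$ over all types.

Every bad point lies in $\cB$. Indeed, suppose that \eqref{eqn_bad} holds
with $\dim U=r$. Then $r\geq1$, and the sum is at least
$\ell=\lfloor cr\rfloor+1$. So there are distinct $x_1,\dots,x_g$ and
integers $1\leq\mu_i\leq\dim(U\cap\ker P_z(x_i))$ with sum $\ell$. Take the
columns of $B$ to be a basis of $U$, and choose $V_i$ so that the columns
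of $BV_i$ are independent vectors of $U\cap\ker P_z(x_i)$.

Next we bound the dimension of $Y_{r,\mu}$. Fix $B$, the $x_i$, and the
$V_i$, subject to \eqref{eqn_open}. Since $BV_i$ has full column rank, the
map $Q\mapsto QBV_i$ from $\oF^{T\times N}$ to $\oF^{T\times\mu_i}$ is
surjective. By Lemma~\ref{lemma_interpolation}, \eqref{eqn_closed} is then
a system of $T\ell$ independent linear equations in $z$. The remaining
variables number $Nr+Dg+r\ell$. Therefore
\begin{equation}\label{eqn_dimension}
\dim Y_{r,\mu}\leq n-T\ell+Nr+Dg+r\ell\leq n+Nr-\ell(T-D-s)<n,
\end{equation}
where the last inequality holds because $\ell>cr=Nr/(T-D-s)$.

We now bound the degree. The system \eqref{eqn_closed} consists of at most
$TL$ equations. Each has degree at most $1+(L-1)+2=L+2$ in the entries of
$z$, $B$, $V_i$ and the coefficients of $x_i$. The set $Y_{r,\mu}$ is open
in the zero set of this system, so its closure is a union of irreducible
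components of that zero set. By Lemma~\ref{lemma_bezout}(a), the closure
has degree at most $(L+2)^{TL}$. By \eqref{eqn_dimension}, no component $Y$
of the closure has a dense image under $\pi$. Hence, by
Lemma~\ref{lemma_bezout}(b) and (c), some nonzero polynomial of degree at
most $\deg Y$ vanishes on $\pi(Y)$. Multiplying over all components and all
types, we obtain a nonzero $G_0\in\oF[z_1,\dots,z_n]$ of degree at most
$\Delta$ that vanishes on $\cB$.

It remains to move the coefficients into $F$. Let $F'$ be a finite
extension of $F$ containing the coefficients of $G_0$. After scaling $G_0$,
we may assume that one coefficient has nonzero trace to $F$. The conditions
\eqref{eqn_open} and \eqref{eqn_closed} are defined over $F$, so $\cB$ is
stable under the automorphisms of $\oF$ over $F$. Thus every conjugate of
$G_0$ vanishes on $\cB$. The sum $G$ of the conjugates of $G_0$ under
$\mathrm{Gal}(F'/F)$ is nonzero, has coefficients in $F$, and has the
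required properties.
\end{proof}

\begin{theorem}\label{thm_general}
Construction~\ref{cons_A} generates an $(s,c)$-uniform family of size
$|K|^D$ in $K^N$, with $c=N/(T-D-s)$, whose members have codimension at
most $T$.
\end{theorem}
\begin{proof}
The size and the codimension are clear from Step~3. Let $G$ be the
polynomial of Lemma~\ref{lemma_bad}, and put
\[
\widetilde G(X)=G\bigl(X,X^{\Delta+1},\dots,X^{(\Delta+1)^{n-1}}\bigr)\in F[X].
\]
Every variable has degree at most $\Delta$ in $G$. By the uniqueness of
expansions in base $\Delta+1$, distinct monomials of $G$ give distinct
powers of $X$. So $\widetilde G$ is nonzero, and its degree is less than
$(\Delta+1)^n\leq d$. Since $\theta$ has degree $d$ over $F$, we get
$G(z^*)=\widetilde G(\theta)\neq0$. Thus $z^*$ is not bad.

Let $U\subseteq K^N$ be a subspace of dimension at most $s$. Extending
scalars from $K$ to $\oF$ changes neither $\dim U$ nor
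$\dim(U\cap\ker P_{z^*}(x))$ for $x\in K[X]_{<D}$. The failure of
\eqref{eqn_bad} therefore gives $\sum_x\dim(U\cap H_x)\leq c\dim U$.
\end{proof}

\subsection{Explicit designs over every finite field}

The degree that Construction~\ref{cons_A} requires of $K$ does not depend
on the size of $F$. We may therefore keep $N$ bounded and let the degree of
$K$ grow with $m$.

\begin{theorem}\label{thm_main}
Let $s\geq1$, $0<\delta<\eps<1$, and $0<\eta\leq(\eps-\delta)/2$. Put
$N=\lceil 8s/\eta\rceil$, and let $m\geq2^{N^{10}}$. For every prime power
$q$ there is an explicit family $(H_x)$ of subspaces of $\F_q^m$ with the
following properties.
\begin{itemize}
\item At least $q^{\delta m}$ of the members are distinct.
\item Every member has codimension at most $\eps m$.
\item Every subspace $W$ with $\dim W\leq s$ satisfies
\[
\sum_x\dim(W\cap H_x)\leq\frac{\dim W}{\eps-\delta-\eta}.
\]
\end{itemize}
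\end{theorem}
\begin{proof}
Note that $N\geq16$ and $1\leq s\leq\eta N/8$. Set
\[
T=\lfloor(\eps-\eta/8)N\rfloor,\qquad D=\lceil(\delta+\eta/4)N\rceil.
\]
Then $T<N$ and
\[
T-D-s\geq(\eps-\delta-3\eta/8)N-2-s\geq(\eps-\delta-\eta)N>0.
\]
So the parameters in \eqref{eqn_parameters} satisfy
$c\leq1/(\eps-\delta-\eta)\leq1/\eta$. It follows that $L\leq N$,
$R\leq N^3$, $n\leq N^6$, and
\[
\Delta+1\leq N2^N(N+2)^{N^2}+1\leq2^{N^3}.
\]

Let $a=\lceil3\log_2N\rceil$, so that $a\leq N$ and $F=\F_{q^a}$ has at
least $R$ elements. Let $K=F(\theta)$ have degree $d=\lfloor m/(Na)\rfloor$
over $F$. Then
\[
d\geq\lfloor m/N^2\rfloor\geq2^{N^9}\geq(\Delta+1)^n,
\]
so Construction~\ref{cons_A} applies. Write $e=ad$ for the degree of $K$
over $\F_q$. We have
\begin{equation}\label{eqn_remainder}
0\leq m-Ne<Na\leq N^2\leq m/N\leq\eta m/8.
\end{equation}
Identify $K^N$ with the subspace of $\F_q^m$ supported on the first $Ne$
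coordinates, and regard each $H_x$ as a subspace of $\F_q^m$.

By Theorem~\ref{thm_general} and Lemma~\ref{lemma_descent}, the family is
$(s,c)$-uniform over $\F_q$ inside $K^N$. Since
$W\cap H_x=(W\cap K^N)\cap H_x$, it is also $(s,c)$-uniform in $\F_q^m$.
This is the third property.

By \eqref{eqn_remainder}, the codimension of $H_x$ is at most
\[
Te+(m-Ne)\leq(\eps-\eta/8)m+\eta m/8=\eps m.
\]

The number of indices is $q^{De}$, and by \eqref{eqn_remainder},
\[
De\geq(\delta+\eta/4)Ne\geq(\delta+\eta/4)m-\eta m/8=\delta m+\eta m/8.
\]
Each $H_x$ is nonzero because $T<N$. Testing with a line inside $H_x$ shows
that $H_x$ occurs at most $c$ times. Since $c\leq N\leq q^{\eta m/8}$, at
least $q^{\delta m}$ members are distinct.

Finally, the fields $F$ and $K$ are obtained from Lemma~\ref{lemma_shoup}.
The entries of $z^*$ are powers of $\theta$ with exponents less than $d$.
Given $x$, evaluating \eqref{eqn_P} and finding its kernel take a number of
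operations in $K$ that is polynomial in $N$. Multiplying a $K$-basis of the
kernel by an $\F_q$-basis of $K$ gives an $\F_q$-basis of $H_x$.
\end{proof}

For fixed parameters, the slack $\eta$ disappears after rounding, and we
obtain an explicit form of Lemma~\ref{lemma_random}.

\begin{corollary}\label{cor_fixed}
Fix $s\geq1$ and $0<\delta<\eps<1$. There is an $m_0$, independent of $q$,
such that for all $m\geq m_0$ and every prime power $q$ there is an
explicit $(s,\lfloor s/(\eps-\delta)\rfloor)$-strong design in $\F_q^m$
with at least $q^{\delta m}$ distinct members, each of codimension at most
$\eps m$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm_main} with $\eta$ so small that
$s/(\eps-\delta-\eta)<\lfloor s/(\eps-\delta)\rfloor+1$. The sum of the
intersection dimensions is an integer.
\end{proof}

\begin{remark}
Taking $\delta=\eps/2$ gives $(s,2s/\eps)$-strong designs with
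$q^{\eps m/2}$ members, in place of the $q^{\Omega(\eps m/s)}$ members of
\cite{GK}. No lower bound on $q$ is needed. By Lemma~\ref{lemma_upper},
the exponent $\eps m/2$ is within a factor $2+o(1)$ of the best possible.
For $\eps\leq1/2$, the bound $2s/\eps$ is within a factor of $4$ of the
best possible.
\end{remark}

Kernels of linear maps relate designs to lossless rank condensers
\cite{FG}. In that language, the size of the design controls the error
probability.

\begin{corollary}\label{cor_condenser}
Under the assumptions of Corollary~\ref{cor_fixed}, there is an explicit
family of linear maps $E_x:\F_q^m\to\F_q^{\lfloor\eps m\rfloor}$ such that
every subspace $W$ with $\dim W\leq s$ satisfies
\[
\Pr_x\bigl[E_x\text{ is not injective on }W\bigr]
\leq\frac{s}{\eps-\delta}\,q^{-\delta m},
\]
where $x$ is uniformly distributed.
\end{corollary}
\begin{proof}
Let $E_x$ have kernel $H_x$. At most $s/(\eps-\delta)$ of the at least
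$q^{\delta m}$ kernels meet $W$ nontrivially.
\end{proof}

\begin{remark}\label{remark_random}
The exponential lower bound on $m$ in Theorem~\ref{thm_main} is needed only
for Step~2 of Construction~\ref{cons_A}. If $z^*$ is instead drawn
uniformly from $K^n$, then by Lemma~\ref{lemma_bad} and the
Schwartz--Zippel lemma it is bad with probability at most $\Delta/|K|$. For
$m\geq3N^4$ this probability is at most $2^{-N^3}$, and the rest of the
proof is unchanged.
\end{remark}

\subsection{Designs for large $s$ based on pole orders}

The next construction needs no genericity, so it places no condition on the
degree of the field. Its members are generalized Reed--Solomon codes whose
column multipliers are distinct powers of the values of a single
polynomial.

\begin{construction}\label{cons_B}
Let $k,s\geq1$ with $k+s\leq N$, and put $D=N-k-s+1$. Let
$a_1,\dots,a_N$ be distinct elements of a finite field $K$. For a monic
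polynomial $x\in K[X]$ of degree $D$ and for $f\in K[X]_{<k}$, let
\[
w(x,f)=\bigl(f(a_1)x(a_1),\ f(a_2)x(a_2)^2,\ \dots,\ f(a_N)x(a_N)^N\bigr).
\]
Set $H_x=\{w(x,f) ~:~ f\in K[X]_{<k}\}$.
\end{construction}

\begin{theorem}\label{thm_pole}
Construction~\ref{cons_B} generates an $(s,(N+1)^{N-s})$-weak design of
size $|K|^{N-k-s+1}$ in $K^N$ whose members have dimension $k$.
\end{theorem}
\begin{proof}
The polynomial $x$ is nonzero at no fewer than $N-D=k+s-1\geq k$ of the
points $a_l$. So $f\mapsto w(x,f)$ is injective, and $\dim H_x=k$.

Let $W\subseteq K^N$ be a subspace, which we may assume has dimension
exactly $s$. Identify a monic $x$ of degree $D$ with its $D$ lower
coefficients, and consider
\[
Y=\{(x,f)\in\oK^D\times\oK^k ~:~ w(x,f)\in W\otimes\oK\}.
\]
This variety is defined by $N-s$ equations of degree at most $N+1$. By
Lemma~\ref{lemma_bezout}(a), it has at most $(N+1)^{N-s}$ irreducible
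components. Every $x$ with $W\cap H_x\neq0$ gives a point $(x,f)\in Y$ with
$f\neq0$. It therefore suffices to show that $x$ is constant on each
component on which $f$ does not vanish identically.

Suppose that some component violates this, and let $E$ be its function
field over $\oK$. The coordinate functions form polynomials $x,f\in E[X]$
with $f\neq0$, and some coefficient $\xi$ of $x$ is transcendental over
$\oK$. Extend the valuation $-\deg$ of $\oK(\xi)$ to a valuation $\nu$ of
$E$. It is trivial on $\oK$, and $\nu(\xi)<0$.

For a nonzero $h\in E[X]$, let $\nu(h)$ be the least valuation of a
coefficient of $h$. Divide $h$ by a coefficient of that valuation and
reduce modulo the maximal ideal of $\nu$. This gives a nonzero polynomial
$\bar h$ over the residue field, and $\nu(h(a_l))=\nu(h)$ whenever
$\bar h(a_l)\neq0$. Clearly $\deg\bar f\leq k-1$. Also $\nu(x)<0$, while
the leading coefficient of $x$ has valuation $0$, so $\deg\bar x\leq D-1$.
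Hence at least
\[
N-(k-1)-(D-1)=s+1
\]
indices $l$ satisfy
\begin{equation}\label{eqn_pole}
\nu\bigl(f(a_l)x(a_l)^l\bigr)=\nu(f)+l\,\nu(x).
\end{equation}
Since $\nu(x)\neq0$, the valuations in \eqref{eqn_pole} are pairwise
distinct. The corresponding $s+1$ coordinates of $w(x,f)$ are therefore
linearly independent over $\oK$.

On the other hand, $w(x,f)\in W\otimes E$. So
$w(x,f)=\sum_{i=1}^s\lambda_ib_i$, where $b_1,\dots,b_s$ is a basis of $W$
and $\lambda_i\in E$. All coordinates of $w(x,f)$ then lie in the
$\oK$-span of $\lambda_1,\dots,\lambda_s$, which is a contradiction.
\end{proof}

\begin{remark}
For codimension $t=N-k$, the size in Theorem~\ref{thm_pole} is
$|K|^{t-s+1}$. This meets Lemma~\ref{lemma_upper}(a) up to a factor
independent of the field. That such an exponent is attainable with some
field-independent intersection bound can also be deduced from the
variety-evasive sets of \cite{DKL}, as was observed in \cite{AOO} for
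$s=k+1$. Theorem~\ref{thm_pole} adds a closed formula and a concrete bound.
\end{remark}

\begin{corollary}\label{cor_all_s}
Let $s\geq1$ and $0<\delta<\eps<1$. Put $\gamma=\eps-\delta$ and
$N=\lceil4s/\gamma\rceil$. If
$m\geq N\max\{4/\gamma,\lceil\log_qN\rceil\}$, then there is an explicit
$(s,s(N+1)^N)$-strong design in $\F_q^m$ of size at least $q^{\delta m}$
whose members have codimension at most $\eps m$.
\end{corollary}
\begin{proof}
Let $e=\lfloor m/N\rfloor$ and $K=\F_{q^e}$, so that $|K|\geq N$. Put
$t=\lfloor(\eps-\gamma/4)N\rfloor$ and $k=N-t\geq 1$. Since
$s\leq\gamma N/4$, we have
\[
D=t-s+1\geq(\eps-\gamma/4)N-s\geq(\delta+\gamma/2)N>0.
\]
So $k+s\leq N$, and Construction~\ref{cons_B} applies. Embed $K^N$ in
$\F_q^m$ as before. Using $N\leq\gamma m/4$, the codimension of each member
is at most $te+N\leq\eps m$. The size is $q^{De}$, where
$De\geq(\delta+\gamma/2)(m-N)\geq\delta m$.

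If $\dim_{\F_q}W\leq s$, then the $K$-span of $W\cap K^N$ has
$K$-dimension at most $s$. By Theorem~\ref{thm_pole}, $W$ meets at most
$(N+1)^N$ members nontrivially, and each intersection has dimension at most
$s$. Explicitness follows from Lemma~\ref{lemma_shoup} and the formula for
$w(x,f)$.
\end{proof}

\section{Concluding Remarks}\label{sec-conclusion}

We have shown that, for every fixed $s$ and over every finite field,
explicit strong subspace designs achieve the tradeoff between codimension,
size, and total intersection given by the probabilistic method. In
particular, the factor $s$ lost in the exponent of \cite{GK} can be
removed. For fixed $\eps$ and $\delta$, the bound $A=O(s)$ persists for $s$
up to a constant multiple of $(\log m)^{1/10}$. We have not tried to
optimize the exponent $1/10$.

The range of large $s$ is not settled. There Corollary~\ref{cor_all_s}
gives near-optimal size with $A=2^{O(s\log s)}$, whereas \cite{GK} gives
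$A=O(s)$ with a smaller size. By Remark~\ref{remark_random}, attaining both
for $s$ up to a small power of $m$ only requires an explicit point outside
the hypersurface of Lemma~\ref{lemma_bad} over a field of polynomial
degree. For $s=\Omega(m)$, a solution would yield exponentially large sets
with $O(s)$ points in every $s$-dimensional subspace. That question is
close to the problem of Pudl\'ak and R\"odl \cite{PR} on explicit bipartite
Ramsey graphs.

\section*{Appendix}

\noindent\textbf{Proof of Lemma \ref{lemma_random}}

Let $t=\lfloor\eps m\rfloor$, $M=\lceil q^{\delta m}\rceil$, and
$A=\lfloor s/(\eps-\delta)\rfloor$. Let $H_1,\dots,H_M$ be the kernels of
independent uniformly random $t\times m$ matrices. Fix $W$ of dimension
$s$. It contains at most $q^{sj}$ linearly independent $j$-tuples, and each
lies in $H_i$ with probability $q^{-tj}$. So $\dim(W\cap H_i)\geq j$ with
probability at most $q^{(s-t)j}$.

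If $\sum_i\dim(W\cap H_i)>A$, then there are nonnegative integers
$j_i\leq\dim(W\cap H_i)$ with sum $A+1$. There are at most $M^{A+1}$ such
sequences $(j_i)$, and at most $q^{sm}$ choices of $W$. The family
therefore fails with probability at most
\[
q^{sm}\bigl(Mq^{s-t}\bigr)^{A+1}\leq q^{\,sm-(A+1)((\eps-\delta)m-s-2)}.
\]
Since $(A+1)(\eps-\delta)>s$, this is less than $1$ for all large $m$.
Subspaces of dimension less than $s$ are covered by enlarging them.\qed

\vspace{2mm}
\noindent\textbf{Proof of Lemma \ref{lemma_descent}}

Let $e=[K:\F_q]$, and let $\sigma$ be the map $y\mapsto y^q$, acting
coordinatewise on $K^N$. It permutes the $K$-subspaces of $K^N$ and
preserves their dimensions and intersections. Let $W\subseteq K^N$ be an
$\F_q$-subspace with $\dim_{\F_q}W\leq s$. Consider the $K$-vector space
$\widehat W=W\otimes_{\F_q}K$, whose dimension is $\dim_{\F_q}W$, and the
$K$-linear maps
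\[
\pi_j:\widehat W\to K^N,\qquad
\pi_j(w\otimes\lambda)=\lambda\,\sigma^j(w),\qquad 0\leq j<e.
\]
The map $y\otimes\lambda\mapsto(\lambda\sigma^j(y))_{0\leq j<e}$ is an
isomorphism from $K\otimes_{\F_q}K$ to $K^e$. Hence the kernels of the
$\pi_j$ have trivial intersection. Setting $V_0=\widehat W$ and
$V_{j+1}=V_j\cap\ker\pi_j$, we get a chain that ends with $V_e=0$. By the
rank--nullity theorem, every $K$-subspace $S\subseteq\widehat W$ satisfies
\begin{equation}\label{eqn_filtration}
\dim_KS=\sum_{j=0}^{e-1}\dim_K\pi_j(S\cap V_j).
\end{equation}

Put $U_j=\sigma^{-j}(\pi_j(V_j))$, which is a $K$-subspace of $K^N$. Taking
$S=\widehat W$ in \eqref{eqn_filtration} gives
$\sum_j\dim_KU_j=\dim_{\F_q}W$. In particular, $\dim_KU_j\leq s$ for
every $j$.

Now take $S=S_x=(W\cap H_x)\otimes_{\F_q}K$. Since $\sigma^j(H_x)$ is a
$K$-subspace, it contains $\pi_j(S_x)$. Thus
$\pi_j(S_x\cap V_j)\subseteq\sigma^j(U_j\cap H_x)$, and
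\eqref{eqn_filtration} yields
\[
\dim_{\F_q}(W\cap H_x)\leq\sum_{j=0}^{e-1}\dim_K(U_j\cap H_x).
\]
Summing over $x$ and applying the hypothesis to each $U_j$, we obtain
\[
\sum_{x\in I}\dim_{\F_q}(W\cap H_x)
\leq\sum_{j=0}^{e-1}\sum_{x\in I}\dim_K(U_j\cap H_x)
\leq c\sum_{j=0}^{e-1}\dim_KU_j=c\dim_{\F_q}W,
\]
as required.\qed

\end{document}
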